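# The Butterfly Velocity of Charge-Conserving Random Circuits at Low Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spreading of operators in a circuit of Haar-random, charge-conserving two-qubit gates on $\mathbb Z^d$, in equilibrium at charge density $\rho$. The speed of this spreading, the butterfly velocity, is expected to vanish as a power of $\rho$. We prove that it is $O(\rho)$ for $d=1$ and $O(\sqrt\rho)$ for $d\ge2$, and that both bounds are attained up to powers of $\log(1/\rho)$. For these circuits, this establishes the square-root bound proposed by Chen, Gu and Lucas and the one-dimensional exponent predicted by Chen, Nandkishore and Lucas. The results hold for qubits, at fixed density as time tends to infinity, and involve no semiclassical limit.

## 1 Introduction

Consider a lattice of qubits evolving under local unitary gates that conserve the number of particles. An operator that starts near the origin spreads over a growing region, whose edge moves at the *butterfly velocity* $v_B$. The Lieb–Robinson theorem [14] bounds $v_B$ by a constant that does not depend on the state. In a dilute system, however, particles rarely meet, and information should travel much more slowly. We ask how $v_B$ depends on the density $\rho$.

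Without a conservation law, operator spreading in Haar-random circuits reduces to a Markov chain [12, 19]. Charge-conserving circuits were studied in [11, 21]. Their averaged dynamics has negative weights, and no such reduction is available. Rakovszky, Pollmann and von Keyserlingk [21] found perturbatively that at low density the spreading stays diffusive for a long time. Chen, Nandkishore and Lucas [6] predicted $v_B\sim\rho$ in one dimension, and tested this on a classically simulable substitute for the Haar circuit. Chen, Gu and Lucas [5] proposed that $v_B=O(\sqrt\rho)$ for generic charge-conserving Hamiltonians, by an argument which they note is not rigorous. The survey [4, §11.1.3] calls a proof of such a slowdown an outstanding question. Travelling-wave equations for the front have been derived in large-$N$ or weak-interaction limits and from effective field theory [1, 7, 22].

We determine the exponent of $v_B$ for the Haar circuit in every dimension. To our knowledge, it had not been proved even that $v_B\to0$ as $\rho\to0$. Our gates are applied at Poisson times, whereas [6, 11, 21] use a brickwork pattern. We do not settle the question for time-independent Hamiltonians, and our two bounds differ by logarithmic factors.

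### 1.1 Model and results

Each site of $\mathbb Z^d$ carries a qubit, which is empty ($|0\rangle$) or occupied ($|1\rangle$). Each edge has a Poisson clock of rate one. When the clock rings, we apply an independent Haar-random element of $U(1)\times U(2)\times U(1)$, the group of two-qubit gates that conserve particle number.

For a local operator $A$, let $A(t)=U_t^\dagger AU_t$. Here $U_t$ is the ordered product of the gates in the backward causal cone of $A$, which is almost surely finite. Let $\sigma=\mathrm{diag}(1-\rho,\rho)$, let $\boldsymbol\sigma$ be the corresponding product state, and put $\|A\|_\rho^2=\mathrm{Tr}(\boldsymbol\sigma A^\dagger A)$. For a set $I$ of sites, let $\mathsf E_IA$ be the partial expectation of $A$ over $I$ in this state. Thus $\mathsf E_I$ is the orthogonal projection onto operators that act trivially on $I$.

**Definition 1.1 (Butterfly velocity).** The *weight* of $A(t)$ on $I$ is
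$$p_A(I,t)=\frac{\mathbb E\,\|A(t)-\mathsf E_IA(t)\|_\rho^2}{\|A\|_\rho^2}.$$
With $H_j=\{x:x_1\ge j\}$, let $v_B$ be the infimum of those $v>0$ for which $p_A(H_{vt},t)\to0$ as $t\to\infty$, for every local $A\neq0$.

Throughout, $c,C>0$ depend only on $d$, distances are in the $\ell^1$ norm, and
$$\bar v=\rho\quad(d=1),\qquad \bar v=\sqrt\rho\quad(d\ge2).$$

**Theorem 1.2.** Let $0<\rho\le1/2$ and let $A$ have finite support $Z$. For all $x$ and $t$,
$$p_A(\{x\},t)\le C|Z|\exp\big(C\bar v^2t-c\,\bar v\,\mathrm{dist}(x,Z)\big).$$
In particular, $v_B\le C\bar v$.

This also bounds the out-of-time-ordered correlator. If $O$ acts on the site $x$, then
$$\mathbb E\|[A(t),O]\|_\rho^2\le4\rho^{-1}\|O\|^2\|A\|_\rho^2\,p_A(\{x\},t).$$

**Theorem 1.3.** Let $a=|0\rangle\langle1|$ act at the origin. There is $\rho_0(d)>0$ such that for $0<\rho\le\rho_0$,
$$v_B\ \ge\ \liminf_{t\to\infty}\frac1t\sum_{j\ge1}p_a(H_j,t)\ \ge\ \frac{c\,\bar v}{\log^{\alpha}(1/\rho)},$$
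where $\alpha=2$ for $d=1$, $\alpha=3/2$ for $d=2$, and $\alpha=1$ for $d\ge3$.

Hence $v_B=\rho^{1+o(1)}$ for $d=1$ and $v_B=\rho^{1/2+o(1)}$ for $d\ge2$.

## 2 Preliminary results for the doubled system

This section rewrites the problem as an evolution of two copies of the system, as in [21]. Its proofs are in Appendix B, and the standard facts (F1)–(F5) are listed in Appendix A.

Regard the matrix $A\boldsymbol\sigma^{1/2}$ as a vector $|A\rangle$ in two copies of the system. A doubled site has the basis $|00\rangle,|01\rangle,|10\rangle,|11\rangle$. Put
$$\phi=\sqrt{1-\rho}\,|00\rangle+\sqrt\rho\,|11\rangle,\qquad \phi^\perp=\sqrt\rho\,|00\rangle-\sqrt{1-\rho}\,|11\rangle .$$
The identity on a site corresponds to $\phi$, and our Hilbert space is the infinite tensor product along $\phi$. At a site $x$ we use the following operators.

- $\eta_x$ and $\eta_x'$ are the occupation numbers of the two copies, and $\nu_x=\eta_x+\eta'_x$.
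- $\Pi_x$ projects onto the *unpaired* states $|10\rangle,|01\rangle$, and $F_x$ projects onto the *pair* $|11\rangle$.
- $b_x=|00\rangle\langle11|$ and $q_x=|\phi\rangle\langle\phi|$.

With $s=\sqrt{\rho(1-\rho)}$, the *size* operator of [5] is
$$N_x=\Pi_x+2|\phi^\perp\rangle\langle\phi^\perp|=(1-2\rho)\nu_x+2\rho-2s(b_x+b_x^\dagger).\tag{1}$$
For summable $f\ge0$, write $N_f=\sum_xf(x)N_x$ and $\nu_f=\sum_xf(x)\nu_x$.

Let $\mathcal T_e$ be the average of conjugation by $U\otimes\bar U$ over gates $U$ on the edge $e$. It is an orthogonal projection for the Hilbert–Schmidt inner product. Both states and observables evolve by the positive semigroup
$$\mathcal P_t=e^{t\mathcal L},\qquad \mathcal L=\sum_e(\mathcal T_e-1).$$
We write $\langle\cdot\rangle_t$ for expectation at time $t$. Probabilities of events about occupation numbers always refer to the diagonal of the state.

**Lemma 2.1.** Let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$.

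(a) For the initial vector $|A\rangle/\|A\|_\rho$, we have $p_A(I,t)=\langle1-\prod_{x\in I}q_x\rangle_t$. Hence $p_A$ is subadditive in $I$, and $p_A(\{x\},t)\le\langle N_x\rangle_t$.

(b) The occupation numbers of either copy evolve as the symmetric exclusion process with exchange rate $1/2$. In particular, $\mathcal L\nu_x=\frac12\Delta\nu_x$.

(c) $N_x\le2\nu_x+4\rho$, $\ \nu_x\le2N_x+4\rho$, and $\mathcal T_{xy}N_x\le2(N_x+N_y)$.

(d) $\mathcal LN_x=\frac12\Delta N_x+s\sum_{y\sim x}\big[\Pi_x(b_y+b_y^\dagger)+\Pi_y(b_x+b_x^\dagger)\big]$.

(e) For every $\beta>0$, the entropy of the doubled site $x$ is at most $\beta\langle N_x\rangle+2e^{-\beta}$.

**Lemma 2.2 (Duality).** On a finite torus, start from the product state $\Omega_0$ that equals $\sigma\otimes\sigma$ on $I$ and $|\phi\rangle\langle\phi|$ elsewhere. Then each copy is in the state $\boldsymbol\sigma$ at all times, and $\langle N_x\rangle_t=4s^2p_{a_x}(I,t)$.

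For a state $\omega$ on a finite set containing $e$, define the *entropy production*
$$\mathcal E_e(\omega)=D(\omega\|\mathcal T_e\omega)=S(\mathcal T_e\omega)-S(\omega).$$

**Lemma 2.3.** Let $e=xy$.

(a) $\|\sqrt\omega-\mathcal T_e\sqrt\omega\|_2^2\le\mathcal E_e(\omega)$.

(b) For every $\beta>0$,
$$|\langle\Pi_xb_y\rangle|^2\le\mathcal E_e(\omega)\,\min\Big\{\langle\Pi_x\rangle,\ \frac{\langle\Pi_x\rangle+e^\beta\langle\Pi_xF_y\rangle}{\beta}\Big\}.$$

(c) The reduced state $\omega_B$ on a finite set $B$ satisfies, in the integrated sense,
$$\frac{d}{dt}S(\omega_B)\ge\sum_e\big[S((\mathcal T_e\omega)_B)-S(\omega_B)\big].$$

## 3 Upper bound

We deduce Theorem 1.2 from an operator inequality. Call a summable $f>0$ *$\ell$-smooth* if $f(x)\le e^{|x-y|/(2\ell)}f(y)$ for all $x,y$.

**Proposition 3.1.** There are $\Gamma\ge1$ and $\delta\in(0,1)$, depending only on $d$, with the following property. If $\ell=1$, or if $\ell$ is a power of two with $\bar v\ell\le\delta$, then
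$$\mathcal P_tN_f\le\Gamma N_f\qquad\text{for all }t\le\ell^2\text{ and all $\ell$-smooth }f.\tag{2}$$

Exponentially weighted size is also the quantity studied in [5]. A bound on its instantaneous growth rate is too weak for our purpose. By Lemma 2.1(d) the growth rate is $O(\ell^{-2}+\sqrt\rho)$, which gives only $v_B=O(\rho^{1/4})$. We instead bound the growth over a whole diffusion time, allow an additive error, and remove that error by induction on $\ell$.

Charge conservation alone reaches the interparticle distance $\rho^{-1/d}$, which suffices for $d\le2$. For $d\ge3$ we must reach $\rho^{-1/2}$, the length at which a particle has $O(1)$ encounters per diffusion time. Local estimates on this scale were used for infection among classical random walks in [13]. Their branching-process count of infections is replaced here by an entropy estimate.

### 3.1 Local growth of size

Fix $\ell\ge2$ and put $w(x)=e^{-|x|/\ell}$. Then $\Delta w\le C\ell^{-2}w$, and the same holds for $w^2$. The goal of this subsection is the following statement.

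**Proposition 3.2.** There is $C_0=C_0(d)$ such that for all $\Gamma\ge1$ and $\varepsilon>0$ there is $\delta\in(0,1)$ with the following property. If $\bar v\ell\le\delta$ and $\mathcal P_tN_w\le\Gamma^4N_w$ for all $t\le\ell^2$, then
$$\mathcal P_tN_{w^2}\le C_0N_w+\varepsilon\qquad(t\le\ell^2).$$

We begin with the consequence of charge conservation.

**Lemma 3.3.** For $t\le\ell^2$, we have $\mathcal P_tN_w\le C(N_w+\rho\ell^d)$.

*Proof.* Lemma 2.1(b) gives $\mathcal P_t\nu_w\le C\nu_w$. Now apply the first two inequalities of Lemma 2.1(c). ∎

For the next two lemmas, fix an initial state and put
$$m=1+\sup_{t\le\ell^2}\langle N_w\rangle_t .$$
Let $\mathcal E_e(t)$ be the entropy production on $e$ of the time-$t$ state, reduced to the sites within distance $\ell$ of $e$. Sums over $x\sim y$ run over ordered pairs.

**Lemma 3.4.** $\displaystyle\int_0^{\ell^2}\sum_{x\sim y}w(x)\,\mathcal E_{xy}(t)\,dt\le Cm\log\ell$.

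*Proof.* Write $S(B)$ for the entropy of a set $B$. Consider the rectangles $B=\prod_i[-j_{2i-1},j_{2i}]$ with integers $j_1,\dots,j_{2d}\ge1$.

Let $e=xy$ with $x\in B$ and $y\notin B$, and let $S'$ denote entropies after applying $\mathcal T_e$. The new state is invariant under exchanging $x$ and $y$. Strong subadditivity therefore gives
$$2S'(B)=S'(B)+S'(B-x+y)\ge S'(B+y)+S'(B-x)\ge S(B+y)+S(B-x).$$
Let $B^+$ and $B^-$ be obtained by moving one face of $B$ one step outwards and inwards. Summing over the edges that cross this face, strong subadditivity also gives
$$\sum_y[S(B+y)-S(B)]\ge S(B^+)-S(B),\qquad\sum_x[S(B-x)-S(B)]\ge S(B^-)-S(B).$$
By Lemma 2.3(c),
$$\frac d{dt}S(B)\ge\sum_{e\subset B}\mathcal E_e(\omega_B)+\frac12\sum_{\text{faces}}\big[S(B^+)+S(B^-)-2S(B)\big].\tag{3}$$

Let $k(j)=\ell^{-1}\varphi(j/\ell)$, where $\varphi=\sinh/\cosh^2$. Since $\varphi''=(1-6/\cosh^2)\varphi$, we have
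$$k(0)=0,\qquad|k(j+1)+k(j-1)-2k(j)|\le C\ell^{-2}k(j)\ \ (j\ge1),\qquad\sum_{j\ge i}k(j)\asymp e^{-i/\ell}.$$
Give $B$ the weight $\prod_ik(j_i)$, and let $\Sigma_t$ be the weighted sum of the entropies $S(B)$. The rectangles containing $x$ have total weight at most $Cw(x)$. Those containing the $(\ell+1)$-neighbourhood of $x$ have total weight at least $cw(x)$.

Sum (3) with these weights. Use monotonicity of relative entropy on the first term and summation by parts on the second. The boundary terms at $j_i=0$ are nonnegative, so
$$\frac d{dt}\Sigma_t\ge c\sum_{x\sim y}w(x)\mathcal E_{xy}(t)-C\ell^{-2}\Sigma_t .$$
Subadditivity and Lemma 2.1(e) with $\beta=d\log\ell$ give $0\le\Sigma_t\le Cm\log\ell$. Integrating over $[0,\ell^2]$ completes the proof. ∎

The factor $\log\ell$ will be cancelled by the factor $1/\beta$ in Lemma 2.3(b). For this we need to know that an unpaired particle is seldom adjacent to a pair. We use a one-block estimate in the manner of [9]. Let $P$ be the spectral projection onto $\{N_w\le\ell^{d-1}\}$.

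**Lemma 3.5.** Let $\ell$ be large, let $\rho\ell^2\le1$, and let the initial state be a unit vector $\psi=P\psi$. Then
$$\int_{\ell^2/\log\ell}^{\ell^2}\ \sum_{x\sim y:\ w(x)\ge1/\log\ell}w(x)\langle\Pi_xF_y\rangle_t\,dt\le Cm\,\ell^{7/4}.$$

*Proof.* The operator $\nu_w$ changes $N_w$ by at most $2$, and $0\le\nu_w\le2N_w+C\ell^{d-2}$. Hence $\|\nu_w^{10d}\psi\|\le(C\ell^{d-1})^{10d}$. By Markov's inequality, the initial configuration satisfies $\nu_w\le\ell^{d-0.9}$ except with probability $C\ell^{-2d}$.

Fix $x,y,t$ in the stated range. Put $r=\lceil\ell^{1/4}\rceil$ and $y_j=x+j(y-x)$ for $1\le j\le r$. Start the exclusion process from the first copy of a configuration with $\nu_w\le\ell^{d-0.9}$. By (F3), each $y_j$ is occupied at time $t$ with probability at most
$$C(\log\ell)^{d/2+1}\ell^{-d}\,\nu_w\le\ell^{-0.8}.$$
By (F2), the probability that the first copy has at least $4d$ particles on $\{y_1,\dots,y_r\}$ is thus at most $C\ell^{-2d}$.

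Let $\zeta_j=\langle\Pi_xF_{y_j}\rangle_t$ and $e_j=y_jy_{j+1}$. After $\mathcal T_{e_j}$ is applied, the events defining $\zeta_j$ and $\zeta_{j+1}$ have equal probability. So (F1) gives $|\sqrt{\zeta_j}-\sqrt{\zeta_{j+1}}|\le2\sqrt{\mathcal E_{e_j}(t)}$, and therefore $\zeta_1\le2\zeta_j+8r\sum_{i<r}\mathcal E_{e_i}(t)$. Averaging over $j$,
$$\zeta_1\le\frac{8d}r\langle\Pi_x\rangle_t+C\ell^{-2d}+8r\sum_{i<r}\mathcal E_{e_i}(t).$$
Multiply by $w(x)$, sum and integrate. By $\Pi_x\le N_x$ and Lemma 3.4, the result is at most $C(m\ell^2/r+\ell^{2-d}+r^2m\log\ell)$. ∎

*Proof of Proposition 3.2.* Lemma 3.3 suffices whenever $C\rho\ell^d\le\varepsilon$. For small $\delta$, this covers $d\le2$, and it covers any bounded range of $\ell$ when $d\ge3$. So assume that $d\ge3$, that $\ell$ is large, and that $\sqrt\rho\,\ell\le\delta$.

Start from a unit vector $\psi=P\psi$. Let $M_{xy}(t)$ be the minimum in Lemma 2.3(b), with $e^\beta=\ell^{1/4}$. We claim that
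$$\int_0^{\ell^2}\sum_{x\sim y}w(x)^2M_{xy}(t)\,dt\le\frac{Cm\ell^2}{\log\ell}.\tag{4}$$
Where $t\le\ell^2/\log\ell$ or $w(x)<1/\log\ell$, this follows from $M_{xy}\le\langle N_x\rangle_t$. Elsewhere it follows from the second entry of the minimum and Lemma 3.5.

Lemma 2.3(b), Lemma 3.4, inequality (4) and Cauchy–Schwarz now give
$$\int_0^{\ell^2}\sum_{x\sim y}w(x)^2\,|\langle\Pi_xb_y\rangle_t|\,dt\le Cm\ell .$$
By Lemma 2.1(d) and Grönwall's inequality,
$$\langle N_{w^2}\rangle_t\le C\langle N_w\rangle_0+C\delta m\qquad(t\le\ell^2).$$
The hypothesis gives $m\le1+\Gamma^4\langle N_w\rangle_0$. So for small $\delta$, the positive operator $X=\mathcal P_tN_{w^2}$ satisfies $PXP\le CN_w+\varepsilon/2$, with $C$ independent of $\Gamma$.

On the range of $P^\perp$ we have $\rho\ell^d\le N_w$, so Lemma 3.3 gives $P^\perp XP^\perp\le CN_w$. The proposition follows from
$$X\le2PXP+2P^\perp XP^\perp,\tag{5}$$
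which holds for any positive operator $X$ and any projection $P$. ∎

### 3.2 From local to global growth

*Proof of Proposition 3.1.* For $1$-smooth $f$, Lemma 2.1(c) gives $\mathcal LN_f\le CN_f$. This proves (2) for $\ell=1$ once $\Gamma$ is large.

Assume (2) at scale $\ell/2$. The function $w_z(x)=w(x-z)$ is $(\ell/2)$-smooth. Four applications of (2) give $\mathcal P_tN_{w_z}\le\Gamma^4N_{w_z}$ for $t\le\ell^2$. Together with Proposition 3.2, this gives two bounds on $X_z=\mathcal P_tN_{w_z^2}$:
$$X_z\le\Gamma^4N_{w_z}\qquad\text{and}\qquad X_z\le C_0N_{w_z}+\varepsilon .$$

Let $Q=\prod_{|x-z|\le R\ell}q_x$, with $R$ to be chosen. This projection commutes with every $N_x$, and
$$Q^\perp\le\sum_{|x-z|\le R\ell}N_x\le e^RN_{w_z}.$$
Apply (5) with $Q$, using the first bound on the range of $Q$ and the second on its complement:
$$X_z\le2\Gamma^4\sum_{|x-z|>R\ell}w_z(x)N_x+2(C_0+\varepsilon e^R)N_{w_z}.$$

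Multiply by $f(z)$ and sum over $z$. For $\ell$-smooth $f$, both $\sum_zf(z)w_z(x)$ and $\sum_zf(z)w_z(x)^2$ are comparable to $\ell^df(x)$. The part of the first sum with $|x-z|>R\ell$ is at most $Ce^{-R/4}\ell^df(x)$. Hence
$$\mathcal P_tN_f\le C_1\big(\Gamma^4e^{-R/4}+C_0+\varepsilon e^R\big)N_f,$$
with $C_1=C_1(d)$. Choose $\Gamma\ge C_1(C_0+2)$, then $R$ with $\Gamma^4e^{-R/4}\le1$, then $\varepsilon=e^{-R}$, and finally $\delta$ from Proposition 3.2. This closes the induction. ∎

*Proof of Theorem 1.2.* Take the largest $\ell$ allowed in Proposition 3.1, so that $\ell\asymp1/\bar v$. Let $f(y)=e^{-|y-x|/(2\ell)}$. Since $N_y|A\rangle=0$ for $y\notin Z$, iterating (2) gives
$$p_A(\{x\},t)\le\langle N_f\rangle_t\le2|Z|\,\Gamma^{1+t/\ell^2}e^{-\mathrm{dist}(x,Z)/(2\ell)}.$$
Summing over $x\in H_{vt}$ gives $v_B\le C\bar v$. ∎

## 4 Lower bound

In this section $\rho$ is small and $\kappa=\kappa(d)$ is a large constant. We reuse the letters $r$ and $\ell$. Put $r=\lceil(512/\rho)^{1/d}\rceil$, and let $\ell$ be the smallest multiple of $r$ such that
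$$\ell\ge\rho^{-1/2}\qquad\text{and}\qquad n:=\rho\ell^d\ge\kappa\log(1/\rho).$$
Thus $\ell\asymp\bar v^{-1}\log^{\alpha-1}(1/\rho)$, and in particular $\ell\le\rho^{-2}$.

We work on a torus of side $L$, divided into *cells* of side $\ell$. Let $\Omega_t$ be the state at time $t$ in Lemma 2.2, with $I=\{0\le x_1<L/2\}$.

**Proposition 4.1.** For every sufficiently large $t$, there is $L\in[100dt,102dt]$ such that
$$S(\Omega_t)-S(\Omega_0)\ge c\,tL^{d-1}\rho/\ell .$$

Entropy can grow only in the region that operators have reached; compare the relation between entanglement and butterfly velocities in [18]. So the proposition will imply Theorem 1.3.

To prove it, we first show that a box containing both pairs and unpaired particles produces entropy at rate at least $cn/\ell^2$. We then need such boxes to exist. The obstacle is that the two kinds of particles might always be separated by nearly empty regions. These do occur as $t\to\infty$, and they are expected to protect coherence for a long time [17]. We exclude this possibility in Section 4.1.

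Call a state *dephased* if it commutes with $\eta_x-\eta'_x$ for every $x$. The state $\Omega_0$ is dephased. Each $\mathcal T_e$ preserves this property, since the gate group contains the single-site phase gates. If $\omega$ is dephased, then $\Psi=\sqrt\omega$ is a combination of tensor products of the six matrices
$$\mathsf e=|00\rangle\langle00|,\qquad\mathsf u=|10\rangle\langle10|,\qquad\mathsf h=|11\rangle\langle00|,$$
$$\mathsf f=|11\rangle\langle11|,\qquad\mathsf u'=|01\rangle\langle01|,\qquad\mathsf h'=|00\rangle\langle11|.$$
These are the six local states of [21]. Write $\Psi(\xi)$ for the coefficient of a word $\xi$ in these letters. Then $\mu(\xi)=|\Psi(\xi)|^2$ is a probability measure. Under $\mu$, the ket configuration and the bra configuration each have the law given by the diagonal of $\omega$.

Let $\Lambda$ be a *box*, that is, a union of two adjacent cells. Letters are counted in $\Lambda$. A site is *nonempty* if its letter is not $\mathsf e$. Let $W$ be the number of nonempty sites plus $\#\mathsf f$. This is half the total number of particles in the ket and the bra. Define
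$$\mathcal M_\Lambda=\{W\le8n,\ \ \#\mathsf u\ge n/4,\ \ \#\mathsf f+\#\mathsf h\ge n/8\}.$$

**Lemma 4.2.** For every dephased state $\omega$ on the torus,
$$\mu(\mathcal M_\Lambda)\le\frac{C\ell^2}n\sum_{e\subset\Lambda}\mathcal E_e(\omega)+2^{-n/32}.$$

*Proof.* Put $\mathcal D_e=\|\Psi-\mathcal T_e\Psi\|_2^2$ and $\mathcal D=\sum_{e\subset\Lambda}\mathcal D_e$. By Lemma 2.3(a), it suffices to prove the bound with $\mathcal D$ in place of the sum.

Fix the letters outside an edge $e$. Any $\Phi$ in the range of $\mathcal T_e$ has the following three properties.

1. $\Phi$ is symmetric under exchanging the two letters on $e$, because the swap is a gate.
2. $\Phi(\mathsf{uh})=0$. Indeed, the ket has charges $(2,1)$ and the bra has charges $(1,0)$, so the controlled-phase gate multiplies this coefficient by a nontrivial phase.
3. $\Phi(\mathsf{fe})=\Phi(\mathsf{uu'})+\Phi(\mathsf{hh'})$. Indeed, the sector of charges $(1,1)$ is $\mathbb C^2\otimes\overline{\mathbb C^2}$. By Schur's lemma, $\Phi=z_1\mathbb 1+z_2|v\rangle\langle v|$ there, where $v$ is the vectorized identity. The three coefficients are $z_1+z_2$, $z_1$ and $z_2$.

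So $\Psi$ satisfies each of these relations up to an error whose square, summed over words, is at most $4\mathcal D_e$.

Let $\xi^{xy}$ be $\xi$ with the letters at $x$ and $y$ exchanged. As in [8], write this transposition as a product of $O(\ell)$ adjacent ones along a coordinate path. Each edge serves $O(\ell^{d+1})$ pairs $x,y\in\Lambda$. Hence, by property 1, every set $\mathcal S$ of triples $(\xi,x,y)$ satisfies
$$\frac1{|\Lambda|}\sum_{\mathcal S}\mu(\xi)\le\frac2{|\Lambda|}\sum_{\mathcal S}\mu(\xi^{xy})+C\ell^2\mathcal D.\tag{6}$$

*Step 1: the letter $\mathsf f$ is rare.* Let $\mathcal A_j=\{W\le8n,\ \#\mathsf f\ge j\}$. Call a nonempty site *crowded* if it has a nonempty neighbour in $\Lambda$, and let $Z$ be the number of crowded sites.

Apply (6) to the triples with $\xi\in\mathcal A_j$, $x$ crowded and $y$ arbitrary. In $\xi^{xy}$, the site $y$ is nonempty and $x$ has a nonempty neighbour. So each word arises from at most $Cn^2$ triples, and
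$$\mu(Z1_{\mathcal A_j})\le C\rho n\,\mu(\mathcal A_j)+C\ell^2\mathcal D.$$

For each $x\in\Lambda$, fix a neighbour $x'\in\Lambda$. If $x$ carries $\mathsf f$ and is not crowded, then $x'$ carries $\mathsf e$. Replacing these two letters by $\mathsf{uu'}$ or $\mathsf{hh'}$ takes a word of $\mathcal A_j$ to a word of $\mathcal A_{j-1}$ in which $x$ is crowded. For fixed $x$, these replacements are injective and have disjoint images. Property 3 therefore gives
$$j\,\mu(\mathcal A_j)\le\mu(Z1_{\mathcal A_j})+3\mu(Z1_{\mathcal A_{j-1}})+C\mathcal D\le C\rho n\,\mu(\mathcal A_{j-1})+C\ell^2\mathcal D.$$
For $j\ge n/32$ and small $\rho$, this yields $\mu(\mathcal A_j)\le\frac12\mu(\mathcal A_{j-1})+C\ell^2\mathcal D/n$. Iterating,
$$\mu(W\le8n,\ \#\mathsf f\ge n/16)\le C\ell^2\mathcal D/n+2^{-n/32}.$$
It remains to show that $\mathcal B=\{\#\mathsf u\ge n/16,\ \#\mathsf h\ge n/16\}$ has measure at most $C\ell^2\mathcal D/n$.

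*Step 2: the letters $\mathsf u$ and $\mathsf h$ are spread out.* As in the cell method for the dilute Bose gas [15], divide $\Lambda$ into $J$ small cubes, here of side $r$. Then $cn\le J\le n/256$. Let $Y$ be the number of cubes containing no $\mathsf u$.

Apply (6) to the triples with $\xi\in\mathcal B$, $\xi_x=\mathsf u$, and $y$ in such a cube. The left side is at least $16\mu(Y1_{\mathcal B})$. In $\xi^{xy}$, the site $y$ holds the only $\mathsf u$ of its cube, so each word arises at most $J|\Lambda|$ times. Thus
$$16\,\mu(Y1_{\mathcal B})\le2J\mu(\mathcal B)+C\ell^2\mathcal D.$$
The same holds for $\mathsf h$. Hence
$$\sum_{\text{cubes }Q}\mu(Q\text{ contains both }\mathsf u\text{ and }\mathsf h)\ge\tfrac34J\mu(\mathcal B)-C\ell^2\mathcal D.\tag{7}$$

*Step 3: a cube containing both letters produces entropy.* For a nonempty set $X\subset Q$ and $y\in Q$, put
$$g_X(y)=\mu(\text{the $\mathsf u$-sites of $Q$ are exactly $X$, and }\xi_y=\mathsf h)^{1/2}.$$
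This function vanishes on $X$. For an edge $e=yz$ in $Q$,
$$\sum_X\big(g_X(y)-g_X(z)\big)^2\le5\mathcal D_e .$$
Here we use property 1 and the triangle inequality when $X$ misses $e$, and property 2 when it meets $e$.

By (F4), $\sum_yg_X(y)^2$ is at most the Dirichlet energy of $g_X$ times $Cr^2$, $Cr^2\log r$ or $Cr^d$, for $d=1$, $d=2$ or $d\ge3$ respectively. In each case this factor is at most $C\ell^2$. Summing over $X$ and $Q$, the left side of (7) is at most $C\ell^2\mathcal D$. Since $J\ge cn$, the lemma follows. ∎

### 4.1 Locating the interface

We follow the interface through a decreasing sequence of scales. At each scale, diffusion restores the density near the interface before it has time to leave. Multiscale control of the density is a standard tool for classical infection models [10]. The additional point here is that unpaired particles can be observed without disturbing a dephased state, and that recording their rough location costs little entropy.

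Put
$$g_1=\ell^{10d},\qquad g_{k+1}=g_k^2,\qquad\tau_k=g_k^5 .$$
Note that $\rho\ge g_1^{-1/5}$. Let $K$ be the largest index with $\ell g_K^{20}\le t$, and choose $L\in[100dt,102dt]$ divisible by $2\ell g_K^{20}$.

The cells form $T=(L/\ell)^{d-1}$ *tubes* in the first coordinate direction. Divide each tube into nested *$k$-blocks* of $g_k^{20}$ consecutive cells, for $1\le k\le K$. The $0$-blocks are the cells. For a block $B$, let $u(B)$ be the number of its sites in the state $|10\rangle$, divided by $\rho|B|$.

**Definition 4.3 (Markers).** A *$k$-marker* is an ordered pair $(B,B')$ of equal or adjacent $k$-blocks in a tube. It is *$\theta$-mixed* if $u(B)\ge\frac12-\theta$ and $u(B')\le\frac12+\theta$.

For $\theta\ge0$, a $\theta$-mixed $k$-marker contains a $\theta$-mixed $(k-1)$-marker. Indeed, by averaging, each of the two inequalities holds for some sub-block. Every sub-block satisfies at least one of them, and the sub-blocks form a path.

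Put $\theta_k=\sum_{j=k}^Kg_j^{-1/8}$ for $k\ge1$, and $\theta_0=1/8$. Then $\theta_{k-1}-\theta_k\ge g_k^{-1/16}$.

Let $t'=\tau_K\lfloor t/\tau_K\rfloor\ge t/2$. Choose random times by the following independent draws:

- $t_K$ is uniform among the multiples of $\tau_K$ in $[0,t')$;
- for $2\le k\le K$, the difference $t_{k-1}-t_k$ is uniform among the multiples of $\tau_{k-1}$ in $[0,\tau_k)$;
- $t_0-t_1$ is uniform in $[0,\tau_1]$.

At time $t_k$, for $k=K,\dots,1$, select one $k$-marker in each tube. It lies inside the previously selected marker, or anywhere in the tube if $k=K$. We take the first $\theta_k$-mixed candidate in a fixed order, or simply the first candidate if none is mixed.

Each selection is a measurement of a function of $(\eta_x-\eta'_x)_x$. It therefore writes the current state as a mixture of dephased states with orthogonal supports. Let $\omega^k$ be the state at time $t_k$, conditioned on the selections made up to and including that time. No selection is made at $t_0$. Define
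$$\gamma=\frac{S(\Omega_{t'})-S(\Omega_0)}{Tt'},\qquad\gamma_k=\frac{\mathbb E\,[S(\mathcal P_{\tau_k}\omega^k)-S(\omega^k)]}{T\tau_k}.$$

**Lemma 4.4.** For $1\le k\le K$, we have $\gamma_k\le\gamma+1/g_1$.

*Proof.* Let $\omega=\sum_ip_i\omega_i$, where the $\omega_i$ have orthogonal supports. Then $S(\omega)=\sum_ip_iS(\omega_i)+H(p)$. Concavity of entropy gives
$$\sum_ip_i\big[S(\mathcal P_\tau\omega_i)-S(\omega_i)\big]\le S(\mathcal P_\tau\omega)-S(\omega)+H(p).$$
The selection at level $k$ has at most $g_k^{CT}$ outcomes. Apply the inequality with $\tau=\tau_k$ and average over $t_k$. The entropy increments telescope, so
$$\gamma_k\le\gamma_{k+1}+C\tau_k^{-1}\log g_k,$$
where $\gamma_{K+1}=\gamma$. These errors sum to less than $1/g_1$. ∎

For $k\ge1$, call a copy *regular* around a $k$-marker if it has $(1\pm\theta_k)\rho g_k^d$ particles in every cube of the $g_k$-grid that meets the $2g_k^3$-neighbourhood of the marker. Call a tube *good* if, at time $t_0$, its $1$-marker is $\frac18$-mixed and every cell of that marker holds $(1\pm\frac18)n$ particles of each copy.

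**Lemma 4.5.** If $\gamma\le n$ and $t$ is large, then a uniformly chosen tube is good with probability at least $3/4$.

*Proof.* We show that mixedness, and regularity of each copy, fail with probability $o(1)$ at level $K$ as $t\to\infty$. We then show that each failure probability grows by at most $C/g_k$ from level $k$ to level $k-1$. At level $0$, these properties mean the corresponding parts of goodness. Since $\sum_kC/g_k$ is small, this suffices.

*The top level.* Each tube contains a $K$-block at distance more than $6dt$ from $I$, and another at distance more than $6dt$ from the complement of $I$. By (F5), their states at time $t_K$ are within $o(1)$ of their initial states. So with probability $1-o(1)$, the first has $u=0$ and the second has $u\ge1/2$, and a mixed marker exists. Regularity follows from a Chernoff bound and a union bound, since each copy has the product Bernoulli law and $L\le g_K^C$.

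*Mixedness.* Let $(B,B')$ be the selected $k$-marker. Choose a $g_k$-Lipschitz function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[\frac12-\theta_k,\infty)$ and vanishes below $\frac12-\theta_{k-1}$. Put
$$G=\chi(u(B))\,\chi(1-u(B')).$$
For every edge $e$, the observable $G$ is within $4g_k/(\rho|B|)$ of one that acts trivially on $e$. So Pinsker's inequality gives, along the evolution from $\omega^k$,
$$\Big|\frac d{d\tau}\langle G\rangle\Big|\le\frac{Cg_k}{\rho|B|}\sum_{e\text{ meeting }B\cup B'}\sqrt{\mathcal E_e(\mathcal P_\tau\omega^k)} .$$
By Lemma 2.3(c),
$$\mathbb E\int_0^{\tau_k}\sum_e\mathcal E_e(\mathcal P_\tau\omega^k)\,d\tau\le T\tau_k\gamma_k.\tag{8}$$
Each edge meets at most two tubes, and $\gamma_k\le n+1\le g_k$. By Cauchy–Schwarz, the total change of $\langle G\rangle$ over $[0,\tau_k]$ is on average at most
$$\frac{Cg_k\tau_k\sqrt{\gamma_k}}{\rho\sqrt{|B|}}\le\frac C{g_k}.$$
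Now $G=1$ when the marker is $\theta_k$-mixed, and $G=0$ unless it is $\theta_{k-1}$-mixed. A $\theta_{k-1}$-mixed marker contains a $\theta_{k-1}$-mixed marker of the next level. This gives the required bound.

*Regularity.* Except with probability $1/g_k$, the elapsed time $t_{k-1}-t_k$ lies in $[g_k^4,g_k^5]$. Run the exclusion process for such a time from a regular configuration, and let $x$ be within distance $g_k^3$ of the $k$-marker.

By (F3), replacing the heat kernel by its averages on the $g_k$-grid costs at most $C/g_k$ in $\ell^1$. By Chebyshev's inequality, the kernel has mass at most $C/g_k$ beyond distance $g_k^3$. So the mean occupation of $x$ is $(1\pm\theta_k)\rho\pm C/g_k$.

By (F2), a set of $V$ such sites holds $(1\pm\theta_{k-1})\rho V$ particles, except with probability
$$2\exp\big(-c(\theta_{k-1}-\theta_k)^2\rho V\big).$$
For $k\ge2$ and $V=g_{k-1}^d$, this is at most $2\exp(-cg_k^{1/8})$, and there are at most $g_k^C$ cubes to consider. For $k=1$ and $V=\ell^d$, it is at most $2e^{-cn}$, and there are at most $2g_1^{20}$ cells. Since $g_1\le\rho^{-20d}$, a large $\kappa$ ensures that $e^{-cn}\le g_1^{-21}$. In both cases the union bound is at most $C/g_k$. ∎

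*Proof of Proposition 4.1.* Entropy is nondecreasing and $Tn/\ell^2=L^{d-1}\rho/\ell$. So it suffices to show that $\gamma\ge cn/\ell^2$, and we may assume that $\gamma\le n$.

Let $\mu$ be the measure associated with $\omega^0$. By Lemma 4.5, a random tube is good for both the ket and the bra with probability at least $1/2$.

In such a tube, the $1$-marker contains equal or adjacent cells $Q,Q'$ for which the ket has $u(Q)\ge3/8$ and $u(Q')\le5/8$. The first copy has at least $7n/8$ particles in $Q'$, so the ket has at least $n/4$ pairs there. Moreover, $W\le8n$ in every box of the marker. Hence $\mathcal M_\Lambda$ occurs for one of its at most $2g_1^{20}$ boxes.

Sum Lemma 4.2 over these boxes and over all tubes. Each edge lies in at most two of the boxes, so (8) with $k=1$ gives
$$\frac12\le\frac{C\ell^2}n\,\gamma_1+2g_1^{20}\,2^{-n/32}.$$
For large $\kappa$ the last term is below $1/4$, so $\gamma_1\ge cn/\ell^2$. Since $1/g_1\le\ell^{-10}$, Lemma 4.4 completes the proof. ∎

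*Proof of Theorem 1.3.* Put $\mathcal R(t)=\sum_{j\ge1}p_a(H_j,t)$. Suppose that $x\notin I$ has distances $j$ and $j'$ from the two faces of $I$. By Lemma 2.2, subadditivity of the weight and (F5),
$$\langle N_x\rangle_t\le4\rho\,\big[p_a(H_j,t)+p_a(H_{j'},t)+e^{-ct}\big].$$
A site of $I$ has entropy at most $2S(\sigma)$, which is its initial value. Apply subadditivity of entropy, and use Lemma 2.1(e) with $\beta=4\log(1/\rho)$ outside $I$:
$$S(\Omega_t)-S(\Omega_0)\le C\rho\log(1/\rho)\,L^{d-1}\big(\mathcal R(t)+o(1)\big)+2\rho^4L^d .$$
Since $\rho/\ell\ge\rho^3$ and $L\le102dt$, the last term is negligible against the bound of Proposition 4.1. Therefore
$$\liminf_{t\to\infty}\frac{\mathcal R(t)}t\ge\frac c{\ell\log(1/\rho)}\ge\frac{c\,\bar v}{\log^\alpha(1/\rho)}.$$
Finally, suppose that $p_a(H_{vt},t)\to0$. Monotonicity in $j$ and (F5) then give $\mathcal R(t)\le vt+o(t)$. So $v_B$ is at least the lower limit above. ∎

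## Appendix A: Review of standard facts

**(F1) Entropy** [20]. Von Neumann entropy is concave and strongly subadditive, and relative entropy does not increase under channels. For states $\omega$ and $\omega'$,
$$D(\omega\|\omega')\ge\tfrac12\|\omega-\omega'\|_1^2,\qquad D(\omega\|\omega')\ge\|\sqrt\omega-\sqrt{\omega'}\|_2^2 .$$
Consequently, if an event has probabilities $p$ and $p'$ in the two states, then $(\sqrt p-\sqrt{p'})^2\le D(\omega\|\omega')$.

**(F2) Exclusion** [2, 16]. In the symmetric exclusion process started from a deterministic configuration, the number $X$ of particles in a finite set at a fixed time is distributed as a sum of independent Bernoulli variables. Hence Chernoff bounds apply, and $\Pr[X\ge k]\le(\mathbb EX)^k$.

**(F3) Heat kernel.** For $t\ge1$, the kernel $\pi_t$ of continuous-time simple random walk on $\mathbb Z^d$ satisfies
$$\pi_t(x,y)\le Ct^{-d/2}e^{-|x-y|/\sqrt t},\qquad\sum_{y\sim z}|\pi_t(x,y)-\pi_t(x,z)|\le Ct^{-1/2}.$$
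The second bound also holds on a torus.

**(F4) Resistance** [3]. The effective resistance between two sites of a cube of side $r\geq 2$ is at most $Cr$, $C\log r$ or $C$, for $d=1$, $d=2$ or $d\ge3$. For any function $g$, the square $(g(x)-g(y))^2$ is at most this resistance times the Dirichlet energy of $g$.

**(F5) Causal cone.** By counting paths, the backward cone of a site reaches distance $k$ within time $t$ with probability at most $(2dt)^k/k!$. For $k\ge6dt$, this is at most $e^{-ck}$.

## Appendix B: Proofs for the doubled system

*Proof of Lemma 2.1.* (a) Gates commute with $\boldsymbol\sigma$, so $|A(t)\rangle=(U_t^\dagger\otimes\overline{U_t^\dagger})|A\rangle$. Reversing time and inverting every gate preserves the law of the circuit. Moreover, $|\mathsf E_{\{x\}}A\rangle=q_x|A\rangle$ and $1-q_x\le N_x$.

(b) On a diagonal observable of one copy, $\mathcal T_e$ fixes the sectors with zero or two particles and averages over the one-particle sector. This is an exchange with probability $1/2$.

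(c) On unpaired states, $N_x=\nu_x=1$. On their complement, $N_x=2|\phi^\perp\rangle\langle\phi^\perp|$ and $\nu_x=2|11\rangle\langle11|$. The first two inequalities follow from $|z+z'|^2\le2|z|^2+2|z'|^2$, applied to the formula for $\phi^\perp$ and to $|11\rangle=\sqrt\rho\,\phi-\sqrt{1-\rho}\,\phi^\perp$. For the third, every $U\otimes\bar U$ fixes $\phi\otimes\phi$. Hence
$$\mathcal T_{xy}N_x\le2(1-q_xq_y)\le2(N_x+N_y).$$

(d) In one copy of the edge $xy$, we have $a_x=|00\rangle\langle10|+|01\rangle\langle11|$. Also $b_x=a_x\otimes a_x$. The random phases remove the two cross terms of this tensor product. Averaging the other two terms over $U(2)$ gives
$$\mathcal T_{xy}b_x=\tfrac12\big[b_x(1-\Pi_y)+(1-\Pi_x)b_y\big].$$
Combine this with (1) and part (b).

(e) This is the Gibbs variational principle, since $\mathrm{Tr}\,e^{-\beta N_x}=(1+e^{-\beta})^2$. ∎

*Proof of Lemma 2.2.* Both marginals of $\Omega_0$ equal $\boldsymbol\sigma$, which every gate preserves. Let $X=a_x(t)$ and $X'=\mathsf E_IX$. Then
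$$\langle b_x\rangle_t=\mathbb E\,\mathrm{Tr}\big[\Omega_0(X\otimes\bar X)\big]=\mathbb E\,\mathrm{Tr}\big[\boldsymbol\sigma^{1/2}X'\boldsymbol\sigma^{1/2}X'^\dagger\big].$$
Since $X'$ lowers the charge by one, the last trace equals $\sqrt{(1-\rho)/\rho}\,\|X'\|_\rho^2$. As $\|X\|_\rho^2=\rho$, we get $\langle b_x\rangle_t=s\,(1-p_{a_x}(I,t))$. Insert this and $\langle\nu_x\rangle_t=2\rho$ into (1). ∎

*Proof of Lemma 2.3.* (a) The matrix $\sqrt{\mathcal T_e\omega}$ lies in the range of the orthogonal projection $\mathcal T_e$. So $\|\sqrt\omega-\mathcal T_e\sqrt\omega\|_2\le\|\sqrt\omega-\sqrt{\mathcal T_e\omega}\|_2$, and (F1) applies.

(b) Reduce to the sites $x,y$. Then delete all off-diagonal entries except those within the two planes spanned by $|v\rangle_x|00\rangle_y$ and $|v\rangle_x|11\rangle_y$, for $v\in\{10,01\}$. This is a channel. It maps $\mathcal T_e\omega$ to a diagonal matrix, by invariance under controlled-phase gates.

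On the plane $v$, let the image of $\omega$ be the matrix $\omega_v$, with diagonal entries $i_v,j_v$ and off-diagonal entry $z_v$. By monotonicity of relative entropy,
$$\mathcal E_e(\omega)\ge\sum_v\big[S(\mathrm{diag}\,\omega_v)-S(\omega_v)\big].$$

Let $\mathrm{lm}(i,j)=\int_0^1i^{1-u}j^u\,du$ be the logarithmic mean. Replace $z_v$ by $uz_v$ for $u\in[0,1]$, and let $\lambda_\pm$ be the resulting eigenvalues. As $u$ increases, the entropy decreases at rate $2u|z_v|^2/\mathrm{lm}(\lambda_+,\lambda_-)$. Since $\mathrm{lm}$ is symmetric and concave, $\mathrm{lm}(\lambda_+,\lambda_-)\le\mathrm{lm}(i_v,j_v)$. Therefore $\mathcal E_e(\omega)\ge\sum_v|z_v|^2/\mathrm{lm}(i_v,j_v)$, and Cauchy–Schwarz gives
$$|\langle\Pi_xb_y\rangle|^2\le\mathcal E_e(\omega)\sum_v\mathrm{lm}(i_v,j_v).$$
Finally, $\mathrm{lm}(i,j)\le i+j$, and
$$\mathrm{lm}(i,j)=\int_0^1e^{-\beta u}\,i^{1-u}(e^\beta j)^u\,du\le\frac{i+e^\beta j}{\beta}.$$
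The claim follows because $\sum_v(i_v+j_v)=\langle\Pi_x\rangle$ and $\sum_vj_v=\langle\Pi_xF_y\rangle$.

(c) After a short time $h$, the reduced state is
$$\omega_B+h\sum_e\big((\mathcal T_e\omega)_B-\omega_B\big)+O(h^2),$$
where only finitely many edges contribute. The main term is a convex combination, and the remainder changes the entropy by $O(h^2\log(1/h))$. By concavity, the lower right derivative of $S(\omega_B)$ is at least the stated sum. That sum and $S(\omega_B)$ are continuous in time, so the inequality can be integrated. ∎
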